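\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Mean ergodic composition operators on distributions]{An elementary characterization of mean ergodic composition operators on spaces of distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kalmes and Santacreu that, on the space of distributions over an open interval, mean ergodicity of the composition operator induced by a real analytic diffeomorphism forces the diffeomorphism to be an involution. The proof consists in writing down one step function whose orbit grows too fast. It uses neither analyticity nor surjectivity of the symbol. As a consequence, every mean ergodic composition operator on $\D'(\R)$ is power bounded, which settles a question left open by these authors.
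\end{abstract}

\maketitle

\section{Introduction}

This note is about the composition operator $C_\phi u=u\circ\phi$ on the space of distributions $\D'(X)$, endowed with the strong topology. Throughout, $X\subseteq\R$ is a non-empty open interval and the symbol $\phi:X\to X$ is a smooth function whose derivative has no zeros. We write $\phi^n$ for the $n$-th iterate of $\phi$. The problem is to decide for which symbols $C_\phi$ is power bounded or mean ergodic; these notions are recalled in Section~\ref{sec:general}.

On the Schwartz space $\mathscr{S}(\R)$, Fern\'andez, Galbis and Jord\'a \cite[Theorem 3.8]{FGJ} showed that for a decreasing symbol both properties amount to $\phi^2=\id$. Other spaces of functions on $\R$ are treated in \cite{AJM}, and topologizability and power boundedness on spaces of distributions were studied by Kalmes \cite{K}. The result we are concerned with is due to Kalmes and Santacreu \cite[Theorem 4.9]{KS}: if $\phi$ is a real analytic diffeomorphism of $X$, then power boundedness, mean ergodicity and uniform mean ergodicity of $C_\phi$ on $\D'(X)$ are each equivalent to $\phi^2=\id_X$ and to $C_\phi^2=\id$. Their proof, the only one we know of, combines Eberlein's mean ergodic theorem, duality for Montel spaces and the main result of \cite{K} to move the problem to $\E'(X)$ and then to $\E(X)$. There, estimates for Bell polynomials and an induction with Fa\`a di Bruno's formula show that $\phi^{-2}$ has the Taylor series of the identity at a suitable fixed point, and analyticity finishes the argument.

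The proof below needs none of these tools. If $\phi^2\neq\id_X$, then some interval has pairwise disjoint images under the iterates of $\phi^2$. Infinitely many of these images are so small that they can carry large values of a locally integrable function, and the iterates of $C_\phi$ bring these values back to the original interval. The use of such wandering intervals is classical in one-dimensional dynamics. The closest instance we know is in Polterovich and Sodin \cite[Section 1]{PS}, who deduce from the summability of their lengths that the derivatives of the iterates of a non-trivial increasing diffeomorphism of $[0,1]$ grow at least linearly along most indices. A similar comparison with the harmonic series is used in \cite{EN}. What we add is the application of this idea to $C_\phi$.

Section~\ref{sec:general} contains the definitions and two standard facts on Ces\`aro means (Lemma~\ref{lem:general}). In Section~\ref{sec:main} we construct the step function (Proposition~\ref{prop:step}) and obtain the theorem of Kalmes and Santacreu for all smooth symbols (Theorem~\ref{theo:main}). We then answer their question (Corollary~\ref{cor:question}) and end with an example concerning weights, which is not needed for the proof.

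\section{General facts on Ces\`aro means}\label{sec:general}

Let $T$ be a continuous linear operator on a locally convex Hausdorff space $E$, and put $T^{[n]}:=\frac1n\sum_{m=1}^nT^m$ for $n\in\N$. One calls $T$ \emph{power bounded} if $\{T^n:\,n\in\N\}$ is equicontinuous, and \emph{Ces\`aro bounded} if $\{T^{[n]}:\,n\in\N\}$ is equicontinuous. It is \emph{mean ergodic} if $(T^{[n]})_{n\in\N}$ converges pointwise to a continuous linear operator, and \emph{uniformly mean ergodic} if it does so uniformly on bounded sets. As in \cite{KS}, \emph{periodic with period 2} means $T^2=\id$, the case $T=\id$ included.

\begin{lemma}\label{lem:general}
\begin{enumerate}
\item[(a)] If $T$ is power bounded, Ces\`aro bounded or mean ergodic, then $(\frac1nT^nx)_{n\in\N}$ is bounded for every $x\in E$.
\item[(b)] If $T^2=\id$, then $T$ is power bounded, Ces\`aro bounded and uniformly mean ergodic.
\end{enumerate}
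\end{lemma}

\begin{proof}
(a) In the first case $(T^nx)_{n\in\N}$ itself is bounded. In the other two cases $(T^{[n]}x)_{n\in\N}$ is bounded, and $\frac1nT^n=T^{[n]}-\frac{n-1}{n}T^{[n-1]}$ for $n\geq2$.

(b) The only iterates are $T$ and $\id$. With $P:=\frac12(\id+T)$ we have $T^{[n]}=P$ for even $n$ and $T^{[n]}=P+\frac1{2n}(T-\id)$ for odd $n$. So the means are equicontinuous and converge to $P$ uniformly on bounded sets.
\end{proof}

\section{Mean ergodicity of composition operators on $\D'(X)$}\label{sec:main}

Since $X$ is an interval and $\phi'$ has no zeros, $\phi$ is strictly monotone. The continuous linear operator $C_\phi$ on $\D'(X)$ is defined by
\[
\langle C_\phi u,\varphi\rangle=\Big\langle u,\frac{\varphi}{|\phi'|}\circ\phi^{-1}\Big\rangle,\qquad u\in\D'(X),\ \varphi\in\D(X),
\]
where the test function on the right is extended by zero outside $\phi(X)$; see \cite[Section 6.1]{H}. The chain rule gives $C_\phi^n=C_{\phi^n}$, and a change of variables shows that $C_\phi u$ is the function $u\circ\phi$ whenever $u$ is a locally integrable function.

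\begin{proposition}\label{prop:step}
If $\phi^2\neq\id_X$, then there is a locally integrable function $u$ on $X$ such that $(\frac1nC_\phi^nu)_{n\in\N}$ is unbounded in $\D'(X)$.
\end{proposition}

\begin{proof}
The map $\psi:=\phi^2$ is strictly increasing. Choose $a\in X$ with $\psi(a)\neq a$, and let $I$ be the open interval between $a$ and $\psi(a)$. The sequence $(\psi^n(a))_{n\in\N}$ is strictly monotone, and $I_n:=\psi^n(I)$ is the open interval between $\psi^n(a)$ and $\psi^{n+1}(a)$. Hence the $I_n$ are pairwise disjoint.

For the finite measure $d\mu=e^{-x^2}dx$ we therefore have $\sum_n\mu(I_n)<\infty$. As the harmonic series diverges, $\liminf_n n\,\mu(I_n)=0$, so there are $n_1<n_2<\dots$ with $n_k\,\mu(I_{n_k})\leq2^{-k}$. Put
\[
u:=\sum_{k=1}^\infty k\,n_k\,\mathbf{1}_{I_{n_k}}.
\]
Then $\int_X u\,d\mu\leq\sum_k k2^{-k}<\infty$. Since $e^{-x^2}$ is bounded away from zero on compact sets, $u$ is locally integrable on $X$.

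On $I$, the function $C_\phi^{2n_k}u=u\circ\psi^{n_k}$ has the constant value $kn_k$. Thus, for any $\varphi\in\D(I)$ with $\int\varphi\,dx=1$,
\[
\Big\langle\frac{1}{2n_k}C_\phi^{2n_k}u,\varphi\Big\rangle=\frac k2\longrightarrow\infty\qquad(k\to\infty).\qedhere
\]
\end{proof}

For real analytic diffeomorphisms, the equivalence of (i)--(v) in the next theorem is \cite[Theorem 4.9]{KS}.

\begin{theorem}\label{theo:main}
Let $X\subseteq\R$ be a non-empty open interval and let $\phi:X\to X$ be smooth with $\phi'(x)\neq0$ for all $x\in X$. For the operator $C_\phi$ on $\D'(X)$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $C_\phi$ is power bounded.
\item[(ii)] $C_\phi$ is mean ergodic.
\item[(iii)] $C_\phi$ is uniformly mean ergodic.
\item[(iv)] $\phi^2=\id_X$.
\item[(v)] $C_\phi$ is periodic with period 2.
\item[(vi)] $C_\phi$ is Ces\`aro bounded.
\end{enumerate}
\end{theorem}

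\begin{proof}
Each of (i), (ii), (iii) and (vi) implies (iv), by Lemma~\ref{lem:general}(a) and Proposition~\ref{prop:step}. Since $C_\phi^2=C_{\phi^2}$, (iv) implies (v). By Lemma~\ref{lem:general}(b), (v) implies (i), (ii), (iii) and (vi).
\end{proof}

After Example 4.5 of \cite{KS} it is left open whether a composition operator on $\D'(\R)$ can be mean ergodic without being power bounded. Theorem~\ref{theo:main} covers every smooth symbol whose derivative has no zeros, so the answer is negative.

\begin{corollary}\label{cor:question}
Every mean ergodic composition operator on $\D'(\R)$ is power bounded.
\end{corollary}

Theorem~\ref{theo:main} does not extend to the weighted operators $C_{w,\phi}u=w\cdot C_\phi u$, even if the weight $w$ vanishes at only one point.

\begin{example}\label{ex:weight}
Let $X=\R$, $\phi(x)=x/2$ and $w(x)=x$. Then $\langle C_{w,\phi}^nu,\varphi\rangle=\langle u,\varphi_n\rangle$, where
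\[
\varphi_n(y)=2^{n-n(n-1)/2}\,(2^ny)^n\,\varphi(2^ny).
\]
If $\supp\varphi\subseteq[-R,R]$ with $R\geq1$, then $\supp\varphi_n\subseteq[-R,R]$, and Leibniz' rule gives
\[
\|\varphi_n^{(s)}\|_\infty\leq2^{n(s+1)-n(n-1)/2}\,(n+1)^sR^n\max_{0\leq j\leq s}\|\varphi^{(j)}\|_\infty,\qquad s\in\N_0.
\]
Hence $\varphi_n\to0$ in $\D(\R)$, uniformly for $\varphi$ in bounded sets. So $C_{w,\phi}^nu\to0$ in $\D'(\R)$ for every $u$, and $C_{w,\phi}$ is mean ergodic although $\phi^2\neq\id_\R$.
\end{example}

\begin{remark}
In Example~\ref{ex:weight} the map $\phi^{-1}(x)=2x$ has unbounded orbits, so it does not have stable orbits in the sense of \cite{KS}. The intermediate result \cite[Theorem 4.4]{KS}, which asserts stable orbits for $\phi^{-1}$, therefore does not hold for all the weights admitted there. The reason is that \cite[Remark 4.1]{KS} places $\supp C_{w,\phi}u$ in $\phi(\supp u)$, whereas it lies in $\phi^{-1}(\supp u)$. The proof of Theorem~\ref{theo:main} is independent of this step. It confirms \cite[Theorem 4.9]{KS} as stated, and also \cite[Theorem 4.4]{KS} for $w=1$ on intervals.
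\end{remark}

\end{document}
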